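\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\TPL}{\mathrm{TPL}}
\newcommand{\HPL}{\mathrm{HPL}}
\newcommand{\WI}{\mathrm{WI}}

\begin{document}

\title{Random recursive trees: A spacings approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"ubel and Michailow expressed the Doob--Martin limit of random recursive trees through the input of an algorithm that
generates them, and the strong limits of two path lengths and the Wiener index through that limit tree. We give a short,
self-contained proof of these results. The Martin kernel and the conditional law of the limit tree are replaced by one
elementary fact: the spacings of a uniform sample are independent of its ordering.
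\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A random recursive tree grows from a single root, each newcomer becoming the child of a uniformly chosen node. The choices
can be made with independent uniform numbers from the unit interval: every node is labelled by one of them, and is
attached to the earlier node whose label is the nearest on the left.

Evans, Gr\"ubel and Wakolbinger~\cite{EGW} found that Doob--Martin convergence of these trees means convergence of all
relative subtree sizes. The main result of Gr\"ubel and Michailow~\cite{GM} has two parts. The first gives the limit tree
in terms of the labels, along with its law (Theorems~1 and~3; we follow the numbering of the June 2014 preprint). The
second says that the standardized total path length, horizontal path length and Wiener index converge, almost surely and
in every $L^p$, to explicit series over the limit tree (Theorems~10--12). For the total path length, the existence of a
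limit goes back to~\cite{Mah,DF} and has a short martingale proof, recently extended in~\cite{GW}, which does not yield the
series. For the Wiener index, convergence in distribution is due to Neininger~\cite{Nei}, and Janson~\cite{Jan} obtained the
almost sure limit of its quadratic part from split trees, $U$-statistics and a height bound.

We prove both parts. The original proof that the trees converge is already brief, and we keep its intervals and its use of
the Glivenko--Cantelli theorem. We reduce it to a counting identity, which needs no restart at a random time and gives
convergence uniformly in the node. The larger saving is in the second part. In~\cite{GM} the extended Martin kernel
from~\cite{EGW} is used to find the conditional law of the limit tree given a finite tree, and each series is projected
term by term under that law. We instead sum the series in the order in which the nodes arrive. The partial sums are then
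simple functions of the current spacings, and their projections can be read off by counting. No kernel, conditional law
of the limit or recursive tree decomposition is needed. Even the unconditional law of the limit is not used for the
functionals.

Several ingredients are borrowed. Projecting a prospective limit is the strategy of~\cite{Gr,GM}, and the independent
cutting ratios appear in~\cite{Gr}. Spacings are a familiar tool for subtree sizes; see~\cite{DLM} for a recent use.
Chauvin and Rouault~\cite{CR} relate search tree martingales to those of interval splitting. Our summands for the total path
length come from the toll function in~\cite{DF}, written in the telescoping form that Bindjeme and Fill~\cite{BF} use for
Quicksort, where they identify the limit by solving a recurrence for an $L^2$-distance.

Section~\ref{sec:limit} treats the trees and Section~\ref{sec:func} the functionals. An additive constant
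in~\cite[Theorem~12]{GM} needs a correction, which is explained in Section~\ref{subsec:WI}.

\section{The limit tree and its law}\label{sec:limit}

After fixing the notation we describe the algorithm as a rule for handing down intervals. The limit and its distribution
both follow from this description.

\subsection{Harris trees and their convergence}

Let $\bV$ be the set of finite words over $\bN$. For $u=(u_1,\ldots,u_k)$ put $|u|=k$ and $|u|_1=u_1+\cdots+u_k$. The
$i$th child of $u$ is $ui=(u_1,\ldots,u_k,i)$, and $u\le v$ means that $u$ is a prefix of $v$. The \emph{Harris chain}
starts at $X_1=\{\emptyset\}$. Given the past, a uniformly chosen node of $X_n$ receives its first missing child, and this
produces $X_{n+1}$. The subtree sizes are
\[
  N_n(u):=\#\{v\in X_n:\, u\le v\},\qquad u\in\bV .
\]
Let $\bar\bV$ consist of the finite words, the infinite words, and the finite words followed by $\infty,\infty,\ldots$,
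with the $\sigma$-field generated by the sets $A_u:=\{v\in\bar\bV:\, u\le v\}$. Convergence of $X_n$ to a probability
measure $\mu$ on $\bar\bV$ in the \emph{Doob--Martin topology} means that $N_n(u)/n\to\mu(A_u)$ for all $u\in\bV$. As
in~\cite{GM}, we work with this description of the topology from~\cite{EGW}. Nothing else from boundary theory is used.

\subsection{The algorithm and its gaps}

Let $\eta_1,\eta_2,\ldots$ be independent and uniform on $(0,1)$, let $\eta_0:=0$, and write $\ell$ for Lebesgue measure.
After discarding a null set, the $\eta_j$ are distinct and, by the Glivenko--Cantelli theorem,
\begin{equation}\label{eq:GC}
  \frac1n\,\#\{0\le j<n:\, \eta_j\in I\}\to\ell(I)\quad\text{uniformly over all intervals } I\subset[0,1).
\end{equation}
The algorithm gives the root $w_0=\emptyset$ the label $\eta_0$. In step $n\ge1$, the node with the largest label below
$\eta_n$ receives its next child $w_n$, with label $\eta_n$. From now on $X_n:=\{w_0,\ldots,w_{n-1}\}$.

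The points $\eta_0,\ldots,\eta_{n-1}$ divide $[0,1)$ into $n$ intervals of the form $[a,b)$, the \emph{gaps at time $n$}.
Each $v\in X_n$ owns the gap $J_n(v)$ that begins at its label. In step $n$ the point $\eta_n$ cuts one gap in two. The
owner keeps the left piece, of length $L_n$, and hands the right piece, of length $R_n$, to its new child $w_n$.

By~\eqref{eq:GC} every gap is eventually cut, so every node gets infinitely many children. Hence each $u\in\bV$ equals
$w_n$ for exactly one $n=\tau(u)\ge0$. Let $I(u)$ be the gap with which $u$ is born and let $\lambda(u)$ be its length, so
that $\lambda(\emptyset)=1$ and $\lambda(w_n)=R_n$. Since pieces only pass from parent to child,
\begin{equation}\label{eq:union}
  I(u)=\bigsqcup_{v\in X_n,\ u\le v}J_n(v)\qquad\text{for all } u\in X_n .
\end{equation}
For a fixed node $u$, let $s_i$ be the length of the gap that it keeps at the birth of $ui$. Then
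\begin{equation}\label{eq:stick}
  s_0:=\lambda(u),\qquad s_{i-1}=s_i+\lambda(ui),\qquad s_i\to0,
\end{equation}
the last again by~\eqref{eq:GC}. In particular the numbers $\rho_i(u):=\lambda(ui)/\lambda(u)$, $i\in\bN$, sum to~$1$.

Let $\cF_n$ be generated by the ordering of $\eta_1,\ldots,\eta_{n-1}$. This ordering determines $X_1,\ldots,X_n$ and the
position, counted from the left, of each gap $J_n(v)$. The following fact is classical.

\begin{lemma}\label{lem:gaps}
The lengths of the gaps at time $n$, listed from left to right, are independent of $\cF_n$. If $J$ is a union of $k$ of
these gaps, with an $\cF_n$-measurable set of positions, then
\[
  E[\ell(J)^p\mid\cF_n]=\frac{k(k+1)\cdots(k+p-1)}{n(n+1)\cdots(n+p-1)}\qquad\text{for all } p\in\bN .
\]
\end{lemma}

\begin{proof}
Given its ordering, $(\eta_1,\ldots,\eta_{n-1})$ is uniform on a simplex. Passing to the gap lengths is an affine bijection
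onto $\{x\in(0,\infty)^n:\sum x_i=1\}$, so the lengths are uniform on this set whatever the ordering. They are therefore
exchangeable, and for $k<n$ any $k$ of them have a sum distributed like the $k$th order statistic, whose law is
$\mathrm{Beta}(k,n-k)$. The formula lists the moments of this law, and is trivial for $k=n$.
\end{proof}

\subsection{Convergence and distribution}

We can now prove the basic limit theorem.

\begin{theorem}\label{thm:limit}
\emph{(a)} The output $(X_n)_{n\in\bN}$ of the algorithm is a Harris chain.

\emph{(b)} Almost surely, $X_n$ converges in the Doob--Martin topology to a probability measure $X_\infty$ with
\[
  X_\infty(A_u)=\lambda(u)=\min\bigl(\{1\}\cup\{\eta_j:\, j<\tau(u),\ \eta_j>\eta_{\tau(u)}\}\bigr)-\eta_{\tau(u)}
  \quad\text{for all } u\in\bV .
\]
In fact, $N_n(u)/n\to\lambda(u)$ uniformly in $u$.
\end{theorem}

\begin{proof}
(a) Given $\cF_n$, the point $\eta_n$ hits the gap of $v\in X_n$ with probability $E[\ell(J_n(v))\mid\cF_n]=1/n$.

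(b) The interval $I(u)$ contains exactly $N_n(u)$ of the points $\eta_0,\ldots,\eta_{n-1}$: one for each gap
in~\eqref{eq:union} if $u\in X_n$, and none if $u$ is not yet born. So the convergence is~\eqref{eq:GC}. To obtain the
measure, note that the $I(ui)$, $i\in\bN$, are disjoint subsets of $I(u)$. The nodes $u$ with $t\in I(u)$ are thus the
prefixes of one finite or infinite word $\pi(t)$, and we take for $X_\infty$ the image of $\ell$ under $\pi$.
\end{proof}

Next, let $\cG_n:=\sigma(\eta_1,\ldots,\eta_{n-1},w_n)$, which records the past and the gap about to be cut. These
$\sigma$-fields increase, $\cF_n\subset\cG_n$, and $L_n+R_n$ is $\cG_n$-measurable. Given $\cG_n$, the point $\eta_n$ is
uniform on that gap, so
\begin{equation}\label{eq:ratio}
  \zeta(w_n):=\frac{R_n}{L_n+R_n}\quad\text{is uniform on $(0,1)$ and independent of }\cG_n .
\end{equation}

\begin{theorem}\label{thm:GEM}
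The variables $\zeta(u)$, $u\ne\emptyset$, are independent and uniform on $(0,1)$, and
$\rho_i(u)=\zeta(ui)\prod_{j<i}(1-\zeta(uj))$. Thus the sequences $(\rho_i(u))_{i\in\bN}$, $u\in\bV$, are independent and
have the standard GEM distribution.
\end{theorem}

\begin{proof}
The product formula follows from~\eqref{eq:stick}, as $\zeta(ui)=\lambda(ui)/s_{i-1}$. It remains to show that
$E\prod_{u\in B}h_u(\zeta(u))=\prod_{u\in B}\int_0^1h_u$ for finite non-empty sets $B$ of non-root nodes and bounded
measurable $h_u$. By centring and expanding we may assume that all the integrals vanish. The event that $v\in B$ is born
in step $n$, and is the last member of $B$ to be born, belongs to $\cG_n$. On this event the factors with $u\ne v$ are
$\cG_n$-measurable, while that of $v$ has conditional mean $0$ by~\eqref{eq:ratio}. Now sum over $v$ and $n$.
\end{proof}

\section{Functionals of the trees}\label{sec:func}

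With $d$ the graph distance, the three functionals are
\[
  \TPL(x):=\sum_{u\in x}|u|,\qquad \HPL(x):=\sum_{u\in x}\bigl(|u|_1-|u|\bigr),\qquad
  \WI(x):=\frac12\sum_{u,v\in x}d(u,v).
\]
Put $H_n:=\sum_{j=1}^n1/j$ and $\varphi(t):=t\log t$, with $\varphi(0):=0$. As $\lambda(u)=X_\infty(A_u)$, the series
of~\cite{GM} are
\begin{gather*}
  Y_\infty:=\sum_{u\in\bV}\lambda(u)\Bigl(1+\sum_{i\ge1}\varphi(\rho_i(u))\Bigr),\qquad
  Z_\infty:=\sum_{u\in\bV}\lambda(u)\Bigl(-2+\sum_{i\ge1}i\rho_i(u)\Bigr),\\
  W_\infty:=\sum_{u\in\bV}\lambda(u)^2 .
\end{gather*}
Here, as in~\cite{GM}, a sum over $\bV$ is the $L^p$-limit of the sums over the finite sets $\{|u|_1\le k\}$. The
existence of these limits is part of what we prove. For all statements about $L^p$, $0<p<\infty$, it suffices to consider
even integers $p$.

By~\eqref{eq:GC}, $\eta_j=\lim_n n^{-1}\#\{i<n:\eta_i<\eta_j\}$, so the $\cF_n$ together determine the input. The martingale
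convergence theorem therefore gives, for every function $V\in L^p$ of the input,
\begin{equation}\label{eq:Levy}
  E[V\mid\cF_n]\to V\qquad\text{almost surely and in }L^p .
\end{equation}
It remains to sum the three series and to compute their conditional expectations.

\subsection{Summing in order of arrival}

We use a standard consequence of Burkholder's inequality, with the constant found in~\cite{Rio}: for martingale differences
$d_j\in L^p$ and even $p$,
\begin{equation}\label{eq:square}
  \Bigl\|\sum_{j=1}^n d_j\Bigr\|_p^2\le(p-1)\sum_{j=1}^n\|d_j\|_p^2 .
\end{equation}
For completeness we recall the argument. Let $U=\sum_{j<n}d_j$, where we may assume $\|U\|_p>0$. The polynomial
$m(t)=E(U+td_n)^p$ is convex with $m'(0)=0$, hence positive. Since $2/p\le1$, H\"older's inequality gives
$(m^{2/p})''\le\frac2p\,m^{2/p-1}m''\le2(p-1)\|d_n\|_p^2$. Integrating twice yields
$\|U+d_n\|_p^2\le\|U\|_p^2+(p-1)\|d_n\|_p^2$, and~\eqref{eq:square} follows by induction.

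The two pieces made in step $n$ are gaps at time $n+1$, so Lemma~\ref{lem:gaps} gives
\begin{equation}\label{eq:size}
  \|L_n+R_n\|_p\le(p+1)/n .
\end{equation}

\begin{lemma}\label{lem:series}
Let $g$ be bounded and measurable on $[0,1]$ with $\int_0^1g=0$, and put
\[
  \Delta(w_n):=(L_n+R_n)\,g(\zeta(w_n)),\qquad M_n:=\sum_{j=1}^{n-1}\Delta(w_j).
\]
Then $M:=\sum_{u\in\bV}\bigl(\sum_{i\ge1}\Delta(ui)\bigr)$ converges in every $L^p$. Further, $EM_n=0$ and
$E[M\mid\cF_n]=E[M_n\mid\cF_n]$.
\end{lemma}

\begin{proof}
For $B\subset\bV$, the variable $1_B(w_j)\Delta(w_j)$ is $\cG_{j+1}$-measurable and, by~\eqref{eq:ratio}, has conditional
mean $0$ given $\cG_j$. By~\eqref{eq:square} and~\eqref{eq:size}, the martingale series
$M(B):=\sum_{j\ge1}1_B(w_j)\Delta(w_j)$ converges in $L^p$ and almost surely.

Let $B_k$ be the set of children of the nodes with $|u|_1\le k$. Siblings are born in order, so
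$M(B_k)=\sum_{|u|_1\le k}\sum_i\Delta(ui)$. As $|w_j|_1\le j$, we have $w_1,\ldots,w_k\in B_k$, and~\eqref{eq:square} gives
\[
  \|M(\bV)-M(B_k)\|_p^2=\|M(\bV\setminus B_k)\|_p^2=O\Bigl(\sum_{j>k}j^{-2}\Bigr)\to0 .
\]
Thus $M=M(\bV)$ and $E[M\mid\cG_n]=M_n$. Finally, $\cF_n\subset\cG_n$.
\end{proof}

\subsection{Total path length}

\begin{theorem}\label{thm:TPL}
Almost surely and in $L^p$ for all $p>0$,
\[
  \frac1n\,\TPL(X_n)-H_n+1=E[Y_\infty\mid\cF_n]\to Y_\infty .
\]
\end{theorem}

\begin{proof}
Take $g(z)=z+\varphi(z)+\varphi(1-z)$, whose integral is $\frac12-\frac14-\frac14=0$. Then
\[
  \Delta(w_n)=R_n+\varphi(R_n)+\varphi(L_n)-\varphi(L_n+R_n).
\]
These terms telescope in two ways. Summing over the children of $u$ and using~\eqref{eq:stick},
\[
  \sum_{i\ge1}\Delta(ui)=\lambda(u)+\sum_{i\ge1}\varphi(\lambda(ui))-\varphi(\lambda(u))
  =\lambda(u)\Bigl(1+\sum_{i\ge1}\varphi(\rho_i(u))\Bigr),
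\]
so $M=Y_\infty$. Summing over time, where each step replaces a gap by its two pieces,
\[
  M_n=\sum_{j=1}^{n-1}R_j+\sum_{v\in X_n}\varphi\bigl(\ell(J_n(v))\bigr).
\]
By Lemma~\ref{lem:gaps} the second sum is independent of $\cF_n$. Its mean is $1-H_n$, because $EM_n=0$ and
$ER_j=1/(j+1)$. For the first sum, \eqref{eq:union} and Lemma~\ref{lem:gaps} give
\begin{equation}\label{eq:right}
  E\Bigl[\sum_{j=1}^{n-1}R_j\Bigm|\cF_n\Bigr]=\frac1n\sum_{u\in X_n\setminus\{\emptyset\}}N_n(u)=\frac1n\,\TPL(X_n),
\end{equation}
since a node $v$ is counted once for each of its $|v|$ non-empty prefixes. Apply Lemma~\ref{lem:series}
and~\eqref{eq:Levy}.
\end{proof}

\subsection{Horizontal path length}

\begin{theorem}\label{thm:HPL}
Almost surely and in $L^p$ for all $p>0$,
\[
  \frac1n\,\HPL(X_n)-H_n+2=E[Y_\infty+Z_\infty\mid\cF_n]+\frac1n\to Y_\infty+Z_\infty .
\]
\end{theorem}

\begin{proof}
Take $g(z)=1-2z$, so that $\Delta(w_n)=L_n-R_n$. By~\eqref{eq:stick} we have $s_i=\sum_{j>i}\lambda(uj)$, whence
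\[
  \sum_{i\ge1}\Delta(ui)=\sum_{i\ge1}\bigl(s_i-\lambda(ui)\bigr)=\sum_{j\ge1}(j-2)\lambda(uj)
\]
and $M=Z_\infty$. For $ui\in X_n$, the piece kept by $u$ at the birth of $ui$ consists of $1+\sum_{j>i}N_n(uj)$ gaps at
time $n$, by~\eqref{eq:union}. Summed over the $n-1$ non-root nodes $ui$, these counts give
$n-1+\sum_{uj\in X_n}(j-1)N_n(uj)$. In the last sum each node contributes $j-1$ for each of its letters $j$, so
\begin{equation}\label{eq:left}
  E\Bigl[\sum_{j=1}^{n-1}L_j\Bigm|\cF_n\Bigr]=\frac1n\bigl(n-1+\HPL(X_n)\bigr).
\end{equation}
By Lemma~\ref{lem:series}, $E[Z_\infty\mid\cF_n]$ is~\eqref{eq:left} minus~\eqref{eq:right}. Add the identity of
Theorem~\ref{thm:TPL} and apply~\eqref{eq:Levy}.
\end{proof}

\subsection{The Wiener index}\label{subsec:WI}

\begin{theorem}\label{thm:WI}
Almost surely and in $L^p$ for all $p>0$,
\[
  \frac1{n^2}\,\WI(X_n)-H_n=\frac{n+1}{n}\,E[Y_\infty-W_\infty\mid\cF_n]+\frac{H_n+2}{n}\to Y_\infty-W_\infty .
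\]
\end{theorem}

\begin{proof}
The positive series $W_\infty=1+\sum_{j\ge1}R_j^2$ converges in every $L^p$ by~\eqref{eq:size}. We apply
Lemma~\ref{lem:gaps} to $I(u)$ at time $n$ for $u\in X_n$, and to $I(w_j)$ at time $j+1$ for $j\ge n$. This gives
\[
  E[W_\infty\mid\cF_n]=\sum_{u\in X_n}\frac{N_n(u)(N_n(u)+1)}{n(n+1)}+\sum_{j\ge n}\frac{2}{(j+1)(j+2)},
\]
where the last sum equals $2/(n+1)$. The edge from $u$ to its parent separates $N(n-N)=(n+1)N-N(N+1)$ pairs of nodes,
with $N=N_n(u)$; this expression vanishes at the root. Since $\sum_{u\in X_n}N_n(u)=\TPL(X_n)+n$, we obtain
\[
  \frac{\WI(X_n)}{n(n+1)}=\frac1n\,\TPL(X_n)+1-E[W_\infty\mid\cF_n]+\frac2{n+1}.
\]
Insert the identity of Theorem~\ref{thm:TPL} and apply~\eqref{eq:Levy}.
\end{proof}

In the June 2014 version of~\cite{GM}, Theorem~12 has an additional $+1$ on the left. This is a slip in the constant. We
have $E(Y_\infty-W_\infty)=-2$, and the formula $E\,\WI(X_n)=n(n+1)H_n-2n^2$ of~\cite{Nei,GM} shows that
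$n^{-2}E\,\WI(X_n)-H_n$ already tends to $-2$. If the root term is left out of $W_\infty$, the statement with $+1$ is exactly
Theorem~\ref{thm:WI}.

\subsection{Distributional remarks}

Reflecting the input, $\eta_j\mapsto1-\eta_j$ for $j\ge1$, preserves its law and each $\cF_n$, and it interchanges $L_j$
and $R_j$. By~\eqref{eq:right} and~\eqref{eq:left}, the pair $(\TPL(X_n),\,\HPL(X_n)+n-1)$ is therefore exchangeable. In
particular $Y_\infty$ and $Y_\infty+Z_\infty$ have the same law, which is shown in~\cite{GM} by a contraction argument and
by a bijection.

Finally, $\sum_{j<n}L_j$ is the total length of the directed linear tree of Penrose and Wade, who prove that
$\sum_j(L_j-\frac1{j+1})$ converges in $L^2$ \cite[Theorem~3.1 of the preprint]{PW}. By reflection so does
$\sum_j(R_j-\frac1{j+1})$. Lemma~\ref{lem:gaps}, \eqref{eq:right} and~\eqref{eq:left} show that these series have the same
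projections on every $\cF_n$ as $Y_\infty+Z_\infty$ and $Y_\infty$ respectively. Hence, almost surely,
\[
  Y_\infty=\sum_{j\ge1}\Bigl(R_j-\frac1{j+1}\Bigr),\qquad
  Y_\infty+Z_\infty=\sum_{j\ge1}\Bigl(L_j-\frac1{j+1}\Bigr),
\]
with the sums taken in $L^2$. This expresses both path length limits directly in terms of the input.

\end{document}
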